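\documentclass{amsart}
\usepackage{amssymb}

\newcounter{lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem{Lemma}[lemma]{Lemma}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{Proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Notation}[lemma]{Notation}
\newtheorem{Remark}[lemma]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\R{\mathcal R}
\def\P{\mathcal P}
\def\BCH{\mathrm{BCH}}
\def\RM{\mathrm{RM}}
\def\cwe{\mathrm{cwe}}
\def\wt{\mathrm{wt}}

\begin{document}
\title[Integral roots of weight enumerators]{Integral roots of weight
  enumerators of BCH codes and Reed--Muller codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 94B15; secondary 11T71, 05A15, 13F25}

\begin{abstract}
Let $C$ be an extended primitive BCH code of designed distance $d$, or
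a generalized Reed--Muller code of minimum distance $d$, over a field
with $q$ elements and characteristic $p$. Let $n$ be the length of $C$
and $d'$ the least power of $p$ with $d'\ge d$. We prove that the
$k$th root of the weight enumerator of $C$ is a power series with
integer coefficients if and only if $k$ divides
$$
  \frac n{d'}\cdot\frac{q-1}{\prod_{\ell|q-1}\ell},
$$
where $\ell$ runs over primes. For binary BCH codes, this proves a
conjecture of Heninger, Rains, and Sloane and shows that the root they
predicted is the best possible.
\end{abstract}
\maketitle

\section{Introduction}

Let
$$
  \R=1+x\Z[[x]],\qquad \P_k=\{g^k:~g\in\R\}.
$$
Every element of $\R$ has a unique $k$th root in $1+x\Q[[x]]$, and
$\P_k$ consists of those elements for which this root has no
denominators. Several familiar generating functions have this property
for no visible reason. For example, the theta series of the $E_8$
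lattice lies in $\P_8$ and that of the Leech lattice lies in
$\P_{24}$, although both lattices are indecomposable.

A systematic study of this phenomenon was made by Heninger, Rains, and
Sloane \cite{HRS}. They proved that whether $f$ belongs to $\P_k$
depends only on $f$ modulo $k\prod_{\ell|k}\ell$. (Here and below,
$\ell$ denotes a prime.) They deduced that the theta series of an
extremal even unimodular lattice of dimension $n=2^i3^j5^k$ lies in
$\P_n$, and they proved the same for the Barnes--Wall lattices. Further
criteria for membership in $\P_k$ were given by Pomerat and Straub
\cite{PS}.

For a code $C$, the counterpart of the theta series is the weight
enumerator
$$
  W_C(x)=\sum_{c\in C}x^{\wt(c)},
$$
where $\wt(c)$ is the number of nonzero coordinates of $c$. It is
shown in \cite{HRS} that the binary Reed--Muller code $C$ of order $r$
and length $2^m$ satisfies
\begin{equation} \label{equation: HRS}
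  W_C(x)\equiv\left(1+x^{2^{m-r}}\right)^{2^r}\pmod{2^{r+1}},
\end{equation}
so that $W_C\in\P_{2^r}$. For BCH codes, whose weight distributions
are unknown in general, computations in small lengths led the same
authors to the following statement.

\begin{Conjecture}[Heninger, Rains, and Sloane \cite{HRS}]
Let $C$ be the binary primitive BCH code of length $2^m-1$ and designed
distance $2t-1$, extended by a parity check. Let $d'$ be the least
power of $2$ with $d'\ge 2t$. Then $W_C\in\P_{2^m/d'}$.
\end{Conjecture}

To our knowledge, the conjecture has been known only for small $m$ and
for those BCH codes that are also Reed--Muller codes. We prove it here
in general. In fact, we determine all integral roots of $W_C$, and we
do so over every finite field.

Let $q$ be a power of a prime $p$ and let $n=q^m$ with $m\ge1$. For
$1\le d\le n$, the extended primitive narrow-sense BCH code of designed
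distance $d$ is
\begin{equation} \label{equation: BCH}
  \BCH_q(d,m)=\Big\{c:\F_n\to\F_q~:~\sum_{u\in\F_n}c(u)u^i=0
  \text{ for }0\le i\le d-2\Big\},
\end{equation}
where $0^0=1$. The code in the conjecture is $\BCH_2(2t,m)$. For
$0\le\nu\le m(q-1)$, the generalized Reed--Muller code $\RM_q(\nu,m)$
consists of the functions $\F_q^m\to\F_q$ given by polynomials of
degree at most $\nu$.

\begin{Theorem} \label{theorem: 1}
Let $C$ be either $\BCH_q(d,m)$ or a code $\RM_q(\nu,m)$ of minimum
distance $d$. Let $d'$ be the least power of $p$ with $d'\ge d$. Then,
for a positive integer $k$, we have $W_C\in\P_k$ if and only if $k$
divides
$$
  \frac n{d'}\cdot\frac{q-1}{\prod_{\ell|q-1}\ell}.
$$
\end{Theorem}

The factor $n/d'$ comes from a congruence extending
\eqref{equation: HRS}. It holds for the complete weight enumerators
$\cwe_g(C)$ of all genera $g$. (See Definition \ref{definition: cwe}.)

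\begin{Theorem} \label{theorem: 2}
With $C$ and $d'$ as in Theorem \ref{theorem: 1}, we have
$$
  \cwe_g(C)\equiv\Big(\sum_{a\in\F_q^g}x_a^{d'}\Big)^{n/d'}
  \pmod{pn/d'}
$$
for every $g\ge1$. In particular,
\begin{equation} \label{equation: Hamming}
  W_C(x)\equiv\left(1+(q-1)x^{d'}\right)^{n/d'}\pmod{pn/d'}.
\end{equation}
\end{Theorem}

\begin{Corollary}
The conjecture of Heninger, Rains, and Sloane is true. More precisely,
the weight enumerator of $\BCH_2(2t,m)$ lies in $\P_k$ if and only if
$k$ divides $2^m/d'$.
\end{Corollary}

\begin{Remark}
The $[32,21,6]$ code $C=\BCH_2(6,5)$ has $d'=8$ and
\begin{equation*}
\begin{split}
  W_C(x)&=1+992x^6+10540x^8+60512x^{10}+228160x^{12}\\
  &\qquad+446400x^{14}+603942x^{16}+\cdots+x^{32}.
\end{split}
\end{equation*}
This is congruent to $(1+x^8)^4$ modulo $8$, and
$$
  W_C(x)^{1/4}=1+248x^6+2635x^8+15128x^{10}-35216x^{12}+\cdots.
$$
The odd coefficient of $x^8$ prevents a further integral square root.
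\end{Remark}

The proofs are elementary. As in \cite{HRS}, congruences are obtained
by counting orbits of a $p$-group of automorphisms. However, we count
the words that are \emph{not} in the code. The point is that a word
with a large stabilizer automatically belongs to $C$. Hence the
complement of $C$ is a union of long orbits, and $W_C$ is congruent to
the weight enumerator of the whole space, which is an $n$th power.

For BCH codes, the group of translations is large enough for this
purpose. For Reed--Muller codes over a field that is not prime, it need
not be (see Remark \ref{remark: translations}), and we use a Sylow
$p$-subgroup of the affine group. The main step in that case is a lower
bound for the length of the orbit of a function in terms of its degree.

Section \ref{section: preliminaries} collects the facts that we need
about power series and codes. The orbits are estimated in Section
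\ref{section: BCH} for BCH codes and in Section \ref{section: RM} for
Reed--Muller codes. In Section \ref{section: comparison}, we compare
each code with its ambient space and deduce Theorems \ref{theorem: 1}
and \ref{theorem: 2}.

\section{Preliminaries}
\label{section: preliminaries}

We first recall two criteria for the integrality of roots. We then list
the standard properties of the two families of codes.

\subsection{Roots of power series}

\begin{Notation}
From now on, $p$, $q$, $m$, and $n=q^m$ are fixed. For an integer $d$
with $1\le d\le n$, the least power of $p$ that is at least $d$ is
denoted by $d'$. Thus $d'/p<d\le d'\le n$. Congruences between power
series or polynomials are understood coefficient by coefficient.
\end{Notation}

In any commutative ring, the binomial theorem and induction on $r$ give
\begin{equation} \label{equation: lifting}
  A\equiv B\pmod\ell\quad\Longrightarrow\quad
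  A^{\ell^r}\equiv B^{\ell^r}\pmod{\ell^{r+1}}.
\end{equation}
The next two lemmas are essentially contained in \cite{HRS}. We include
their short proofs.

\begin{Lemma} \label{lemma: prime powers}
An element $f$ of $\R$ lies in $\P_k$ if and only if it lies in
$\P_{\ell^r}$ for every prime power $\ell^r$ dividing $k$.
\end{Lemma}

\begin{proof}
Since $\R$ is a group under multiplication, the rational numbers
$\alpha$ with $f^\alpha\in\R$ form an additive group containing $\Z$.
Such a group contains $1/k$ if and only if it contains $1/\ell^r$ for
every prime power $\ell^r$ dividing $k$.
\end{proof}

\begin{Lemma} \label{lemma: criterion}
Let $r\ge0$ and let $f,h\in\R$ satisfy $f\equiv h^{\ell^r}\pmod\ell$.
Then $f\in\P_{\ell^r}$ if and only if
$f\equiv h^{\ell^r}\pmod{\ell^{r+1}}$.
\end{Lemma}

\begin{proof}
Suppose that $f=g^{\ell^r}$ with $g\in\R$. Then $(g-h)^{\ell^r}$
vanishes in the integral domain $\F_\ell[[x]]$. Hence
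$g\equiv h\pmod\ell$, and \eqref{equation: lifting} gives the required
congruence.

Conversely, suppose that the congruence holds. As $h$ is a unit of
$\Z[[x]]$, we may write $f=h^{\ell^r}(1+\ell^{r+1}w)$ with
$w\in x\Z[[x]]$. Then
$$
  f^{1/\ell^r}=h\sum_{i=0}^\infty b_iw^i,\qquad
  b_i=\binom{\ell^{-r}}i\ell^{(r+1)i}
  =\frac{\ell^i}{i!}\prod_{j=0}^{i-1}(1-j\ell^r).
$$
The second expression shows that $b_i$ is integral at $\ell$. At any
other prime, $\ell^{-r}$ is integral, and therefore so is
$\binom{\ell^{-r}}i$. Thus $b_i\in\Z$ for all $i$.
\end{proof}

\subsection{Codes and their weight enumerators}

Let $\Omega$ be a set with $n$ elements. A \emph{word} is a function
$\Omega\to\F_q$, and a \emph{code} is a linear subspace of the space
$\F_q^\Omega$ of all words. A group $G$ of permutations of $\Omega$
acts on words by $(\sigma c)(u)=c(\sigma^{-1}u)$. We write $Gc$ for the
orbit of $c$.

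\begin{Definition} \label{definition: cwe}
Let $x_a$, $a\in\F_q^g$, be independent variables. The \emph{complete
weight enumerator of genus $g$} of a code $C$ is
$$
  \cwe_g(C)=\sum_{(c_1,\ldots,c_g)\in C^g}\ \prod_{u\in\Omega}
  x_{(c_1(u),\ldots,c_g(u))}.
$$
We recover $W_C(x)$ from $\cwe_1(C)$ by setting $x_0=1$ and $x_a=x$ for
$a\neq0$.
\end{Definition}

For BCH codes we take $\Omega=\F_n$. The following properties are
classical. (See \cite{KLP1,MS}.)

\begin{Lemma} \label{lemma: BCH basic}
The code $\BCH_q(d,m)$ is invariant under the translations of $\F_n$,
and its nonzero words have weight at least $d$.
\end{Lemma}

\begin{proof}
By \eqref{equation: BCH}, a word $c$ is in the code if and only if
$\sum_uc(u)h(u)=0$ for all $h\in\F_n[X]$ of degree at most $d-2$. This
space of polynomials is invariant under translations. If
$1\le\wt(c)\le d-1$, then it contains a polynomial vanishing at all but
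exactly one point of the support of $c$, so $c$ is not in the code.
\end{proof}

For Reed--Muller codes we take $\Omega=\F_q^m$. Every word $f$ is
represented by a unique \emph{reduced} polynomial, that is, one of
degree at most $q-1$ in each variable. We write $\deg f$ for its total
degree. Reduction does not raise degrees, so
$$
  \RM_q(\nu,m)=\{f:~\deg f\le\nu\},
$$
and this code is invariant under all invertible affine maps of
$\F_q^m$.

\begin{Notation}
For $0\le\nu\le m(q-1)$, write $\nu=a(q-1)+b$ with $0\le a\le m-1$ and
$0\le b\le q-1$, and set
\begin{equation} \label{equation: delta}
  \delta(\nu)=(q-b)q^{m-a-1}.
\end{equation}
When $\nu$ has two such expressions, they give the same value. The
function $\delta$ decreases strictly from $\delta(0)=n$ to
$\delta(m(q-1))=1$.
\end{Notation}

\begin{Lemma}[{\cite{DGM,KLP2}}] \label{lemma: RM basic}
The least weight of a nonzero word of $\RM_q(\nu,m)$ is $\delta(\nu)$.
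\end{Lemma}

\section{Orbits of words outside $\BCH_q(d,m)$}
\label{section: BCH}

In this section, $T$ denotes the group of translations of $\F_n$. We
need a well-known property of power sums. For $q=2$, it underlies the
inclusions of Reed--Muller codes in extended BCH codes \cite{MS}.

\begin{Lemma} \label{lemma: power sums}
Let $U$ be an additive subgroup of $\F_n$ and let $A$ be a coset of
$U$. Then
$$
  \sum_{u\in A}u^i=0\qquad\text{for }0\le i\le|U|-2.
$$
\end{Lemma}

\begin{proof}
For $u\in A$, the product $\prod_{v\in A\setminus\{u\}}(u-v)$ is equal
to the product $\pi$ of the nonzero elements of $U$, and so does not
depend on $u$. Lagrange interpolation on $A$ gives
$$
  X^i=\pi^{-1}\sum_{u\in A}u^i\prod_{v\in A\setminus\{u\}}(X-v).
$$
The lemma follows on comparing the coefficients of $X^{|U|-1}$.
\end{proof}

\begin{Proposition} \label{proposition: BCH}
The code $\BCH_q(d,m)$ contains the constant words. If $c$ is a word
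outside this code, then $|Tc|$ is divisible by $pn/d'$.
\end{Proposition}

\begin{proof}
Let $c$ be any word and let $U\subseteq\F_n$ be its stabilizer in $T$.
Then $c$ is constant on each coset of $U$. If $|U|\ge d$, Lemma
\ref{lemma: power sums} shows that every coset contributes $0$ to each
of the sums in \eqref{equation: BCH}, so $c$ is in the code. This
applies in particular to constant words, for which $|U|=n$.

If $c$ is not in the code, we therefore have $|U|<d\le d'$. Since $|U|$
is a power of $p$, it divides $d'/p$. Hence $|Tc|=n/|U|$ is divisible
by $pn/d'$.
\end{proof}

\section{Orbits of words outside $\RM_q(\nu,m)$}
\label{section: RM}

\begin{Remark} \label{remark: translations}
The analogue of Proposition \ref{proposition: BCH} for translations of
$\F_q^m$ is false in general. The code $\RM_4(3,2)$ has $n=16$ and
$d=d'=4$, so that $pn/d'=8$. The function $(u_1^2+u_1)(u_2^2+u_2)$ has
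degree $4$ and thus lies outside the code, but it has only $4$
translates.
\end{Remark}

We therefore enlarge the group.

\begin{Notation}
For $s\ge0$, let $G_s$ be the group of all permutations of $\F_q^s$ of
the form
$$
  (u_1,\ldots,u_s)\longmapsto\big(u_1+\lambda_1,\ u_2+\lambda_2(u_1),\
  \ldots,\ u_s+\lambda_s(u_1,\ldots,u_{s-1})\big),
$$
where each $\lambda_i$ is a polynomial over $\F_q$ of degree at most
$1$ in the indicated variables. It is a $p$-group, and it acts
transitively on $\F_q^s$. Forgetting the last coordinate defines a
surjective homomorphism $G_s\to G_{s-1}$ for $s\ge1$.

For $s\ge1$, we write points of $\F_q^s$ as $(y,z)$ with
$y\in\F_q^{s-1}$ and $z\in\F_q$. For a function $f:\F_q^s\to\F_q$, let
$$
  U_f(y)=\{v\in\F_q:~f(y,z+v)=f(y,z)\text{ for all }z\in\F_q\}
$$
be the group of periods of $f$ on the line above $y$, and set
$$
  Q_f=\min_y|U_f(y)|.
$$
Thus $Q_f$ is a power of $p$, and $Q_f<q$ if and only if $f$ depends on
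the last variable.
\end{Notation}

The number $Q_f$ controls both the degree of $f$ and the length of its
orbit.

\begin{Lemma} \label{lemma: degree}
For $f:\F_q^s\to\F_q$, we have $\deg f\le(s-1)(q-1)+q-Q_f$.
\end{Lemma}

\begin{proof}
Fix $y$ and put $U=U_f(y)$. The polynomial $h(z)=\prod_{v\in U}(z-v)$
is constant on each coset of $U$ in $\F_q$. Since it has degree $|U|$,
it takes different values on different cosets. By interpolation,
$f(y,z)$ is therefore a polynomial in $h(z)$ of degree at most
$q/|U|-1$. Its degree in $z$ is then at most $q-|U|\le q-Q_f$.

Now write the reduced polynomial of $f$ as $\sum_{i=0}^{q-1}f_i(y)z^i$.
We have shown that, for $i>q-Q_f$, the reduced polynomial $f_i$
vanishes at every $y$, so it is zero. The other $f_i$ have degree at
most $(s-1)(q-1)$.
\end{proof}

\begin{Lemma} \label{lemma: orbit}
If $f:\F_q^s\to\F_q$ depends on the last variable, then
$|G_sf|\ge q^s/Q_f$.
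\end{Lemma}

\begin{proof}
Let $H$ be the stabilizer of $f$ in $G_s$ and let $H'$ be its image in
$G_{s-1}$. The kernel $N$ of $G_s\to G_{s-1}$ consists of the maps
$(y,z)\mapsto(y,z+\lambda(y))$. We identify it with the additive group
of affine functions $\lambda:\F_q^{s-1}\to\F_q$. Then
\begin{equation} \label{equation: index}
  |G_sf|=[G_s:H]=[G_{s-1}:H']\,[N:H\cap N]
\end{equation}
and
\begin{equation} \label{equation: H cap N}
  H\cap N=\{\lambda\in N:~\lambda(y)\in U_f(y)\text{ for all }y\}.
\end{equation}
Choose $y_0$ such that $U=U_f(y_0)$ has order $Q_f$, and let
$O=H'y_0$. We estimate both indices in \eqref{equation: index} in terms
of $|O|$.

Since $G_{s-1}$ is transitive, the sets $\sigma O$ with
$\sigma\in G_{s-1}/H'$ cover $\F_q^{s-1}$. Hence
\begin{equation} \label{equation: first index}
  [G_{s-1}:H']\ge\frac{q^{s-1}}{|O|}.
\end{equation}

For each $\sigma\in H'$, there is an affine function $\lambda$ such
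that $f(\sigma y,z+\lambda(y))=f(y,z)$ for all $(y,z)$. It follows that
$U_f(\sigma y)=U_f(y)$, and so $U_f(y)=U$ for every $y\in O$. Let
$\psi$ be one of the $q/Q_f-1$ nontrivial additive characters of $\F_q$
that are trivial on $U$, and let $y\in O$. By
\eqref{equation: H cap N}, the formula
$$
  \chi_{\psi,y}(\lambda)=\psi(\lambda(y))
$$
defines a character of $N/(H\cap N)$.

These characters are nontrivial and pairwise distinct. Indeed, the
restriction of $\chi_{\psi,y}$ to the constant functions is $\psi$.
Moreover, if $y\neq y'$, then $\lambda(y)-\lambda(y')$ takes every
value in $\F_q$ as $\lambda$ varies, so that
$\chi_{\psi,y}\neq\chi_{\psi,y'}$. Counting the trivial character as
well, we obtain
\begin{equation} \label{equation: second index}
  [N:H\cap N]>|O|\left(\frac q{Q_f}-1\right).
\end{equation}

Since $f$ depends on the last variable, we have $q/Q_f\ge p$ and hence
$q/Q_f-1\ge q/(pQ_f)$. Thus \eqref{equation: index},
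\eqref{equation: first index}, and \eqref{equation: second index} give
$$
  |G_sf|>q^{s-1}\left(\frac q{Q_f}-1\right)\ge\frac{q^s}{pQ_f}.
$$
Both ends are powers of $p$, so the strict inequality implies that
$|G_sf|\ge q^s/Q_f$.
\end{proof}

\begin{Proposition} \label{proposition: RM}
Every nonzero function $f:\F_q^m\to\F_q$ satisfies
\begin{equation} \label{equation: orbit degree}
  |G_mf|\ge\frac n{\delta(\deg f)}.
\end{equation}
Consequently, if $d=\delta(\nu)$ and $f$ lies outside $\RM_q(\nu,m)$,
then $|G_mf|$ is divisible by $pn/d'$.
\end{Proposition}

\begin{proof}
For constant $f$, both sides of \eqref{equation: orbit degree} are
equal to $1$. Otherwise, let $s$ be the largest index such that $f$
depends on $u_s$, and regard $f$ as a function on $\F_q^s$. This does
not change the degree. The group $G_m$ acts on such functions through
its quotient $G_s$, so Lemma \ref{lemma: orbit} gives
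$$
  |G_mf|=|G_sf|\ge q^s/Q_f.
$$
On the other hand, Lemma \ref{lemma: degree} and
\eqref{equation: delta}, with $a=s-1$ and $b=q-Q_f$, give
$$
  \delta(\deg f)\ge\delta\big((s-1)(q-1)+q-Q_f\big)=Q_fq^{m-s}.
$$
Multiplying the two inequalities, we get
\eqref{equation: orbit degree}.

If $\deg f>\nu$, then $\delta(\deg f)<d\le d'$, so $|G_mf|>n/d'$. As
$|G_mf|$ is a power of $p$, it is divisible by $pn/d'$.
\end{proof}

\section{Comparison of weight enumerators}
\label{section: comparison}

Let $C$, $d$, and $d'$ be as in Theorem \ref{theorem: 1}. Put $G=T$ in
the BCH case and $G=G_m$ in the Reed--Muller case. By Section
\ref{section: preliminaries} and Propositions \ref{proposition: BCH}
and \ref{proposition: RM}, the following statements hold in both cases.
\begin{enumerate}
\item[(a)] The code $C$ is invariant under $G$ and contains the
  constant words.
\item[(b)] The orbit of each word outside $C$ has length divisible by
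  $pn/d'$.
\item[(c)] Each nonzero word of $C$ has weight greater than $d'/p$.
\end{enumerate}
No other property of the codes will be used.

\begin{proof}[Proof of Theorem \ref{theorem: 2}]
Let $G$ act diagonally on $g$-tuples of words. The monomial attached to
a tuple in Definition \ref{definition: cwe} is constant on orbits, and
by (a) the complement of $C^g$ is a union of orbits. A tuple in this
complement has an entry $c_i\notin C$, and the stabilizer of the tuple
is a subgroup of the stabilizer of $c_i$. By (b), the length of its
orbit is divisible by $pn/d'$. Therefore,
$$
  \cwe_g(C)\equiv\cwe_g(\F_q^\Omega)
  =\Big(\sum_{a\in\F_q^g}x_a\Big)^n\pmod{pn/d'}.
$$
Since $(\sum_ax_a)^{d'}\equiv\sum_ax_a^{d'}\pmod p$, it follows from
\eqref{equation: lifting} that the right-hand side is congruent to
$(\sum_ax_a^{d'})^{n/d'}$ modulo $pn/d'$. Specializing the variables in
the case $g=1$ gives \eqref{equation: Hamming}.
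\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: 1}]
By Lemma \ref{lemma: prime powers}, we only have to find, for each
prime $\ell$, the largest power $\ell^r$ with $W_C\in\P_{\ell^r}$.

We begin with $\ell=p$. Congruence \eqref{equation: Hamming} and Lemma
\ref{lemma: criterion} show that $W_C\in\P_{n/d'}$. Suppose that
$W_C\in\P_{pn/d'}$. If $d'=1$, then $C$ is the whole space and
$W_C=(1+(q-1)x)^n$. The coefficient of $x$ in $W_C^{1/(pn)}$ is then
$(q-1)/p$, which is not an integer. If $d'>1$, put
$$
  h=1+(q-1)x^{d'/p}.
$$
We have $h^p\equiv1+(q-1)x^{d'}\pmod p$, so
$W_C\equiv h^{pn/d'}\pmod p$ by \eqref{equation: Hamming}. Lemma
\ref{lemma: criterion} then gives
$$
  W_C\equiv h^{pn/d'}\pmod{p^2n/d'}.
$$
The coefficient of $x^{d'/p}$ on the left is $0$ by (c). On the right
it is $(q-1)pn/d'$, which is not divisible by $p^2n/d'$. In both cases
we have a contradiction, so the largest power of $p$ is $n/d'$.

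For the other primes we use the derivative of $W_C$. By (a), each
coordinate is a nonzero linear form on $C$, and so it is nonzero on
exactly $(q-1)|C|/q$ words of $C$. Hence
\begin{equation} \label{equation: derivative}
  W_C'(1)=\sum_{c\in C}\wt(c)=(q-1)\frac{n|C|}q,
\end{equation}
which is $q-1$ times a power of $p$.

Assume that $\ell\neq p$ and $\ell\nmid q-1$. If $W_C=h^\ell$ with
$h\in\R$, then every coefficient of the polynomial
$W_C'=\ell h^{\ell-1}h'$ is divisible by $\ell$. This contradicts
\eqref{equation: derivative}, so $W_C\notin\P_\ell$.

Finally, assume that $\ell^a\|q-1$ with $a\ge1$. The group
$\F_q^\times$ acts freely on the nonzero words of $C$ and preserves
weights, so $W_C\equiv1\pmod{\ell^a}$. On the other hand,
\eqref{equation: derivative} shows that
$W_C\not\equiv1\pmod{\ell^{a+1}}$. By Lemma \ref{lemma: criterion} with
$h=1$, we have $W_C\in\P_{\ell^r}$ if and only if $r\le a-1$. This
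accounts for the factor $(q-1)/\prod_{\ell|q-1}\ell$ and finishes the
proof.
\end{proof}

\end{document}
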